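\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.4cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\Ord}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\II}{{\rm II}}

\begin{document}

\title[Horowitz-Myers rigidity]{Horowitz-Myers rigidity by stretching the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The Horowitz-Myers conjecture asserts that a time-symmetric slice of an AdS soliton has least mass among asymptotically Poincar\'e-Einstein metrics with $R\ge -n(n-1)$ and a given flat torus at infinity. Woolgar deduced from the conjecture that every metric of least mass is static and, for $n=3$ and under a growth condition on the lapse, is the soliton slice itself. We give a short and self-contained proof of this theorem. It uses no local deformation theorem for scalar curvature, no solution of the Yamabe problem, no static uniqueness theorem, and no minimal surfaces. The idea is to vary the torus at infinity along with the metric. One first variation inequality then shows that a minimizer is static and gives a sign to the boundary term in a Bochner formula. The resulting Killing fields reduce the static equations to an ordinary differential equation. The condition on the lapse turns out to be unnecessary, and the same proof gives rigidity in every dimension when the first Betti number is at least $n-2$.
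\end{abstract}

\maketitle

\section{Introduction}

\noindent The AdS soliton is a static vacuum spacetime with negative cosmological constant and negative mass. Its time-symmetric slices, called \emph{Horowitz-Myers geons}, have flat tori as their conformal boundaries. Horowitz and Myers \cite{HM} argued that if the AdS/CFT correspondence survives the loss of supersymmetry, then the soliton should be the ground state for its boundary conditions. We work with the following Riemannian form of their proposal, whose terms are defined in Section 2.

\begin{conjecture}[{\cite{HM}; see \cite[Conjecture 1.1]{Woolgar}}]\label{conj}
Let $(M,g)$ be a complete asymptotically Poincar\'e-Einstein (APE) manifold of dimension $n\ge 3$ whose conformal infinity is a flat torus $(T,h)$. Suppose that $\partial M$ is compact and totally geodesic (it may be empty) and that $R_g\ge -n(n-1)$. Then the Wang mass satisfies $m(g)\ge m_0(h)$, where $m_0(h)$ is the least mass of a geon with conformal infinity $(T,h)$.
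\end{conjecture}

A ground state ought to be unique. Woolgar \cite[Theorem 1.2]{Woolgar} showed that the conjecture goes a long way towards implying its own uniqueness statement. Our purpose is to give a simple proof of his theorem.

\begin{theorem}[Rigidity of mass minimizers]\label{main}
Assume Conjecture \ref{conj}. Let $(M,g)$ satisfy its hypotheses, with $m(g)=m_0(h)$.
\begin{enumerate}
\item[(i)] The metric $g$ is static Einstein. It has a positive lapse $N$ with $xN\to 1$ at infinity, where $x$ is the special defining function of $h$.
\item[(ii)] If $n=3$, then $(M,g)$ is isometric to the geon of least mass with conformal infinity $(T,h)$.
\end{enumerate}
\end{theorem}

In \cite{Woolgar} the condition $xN\to1$ is a hypothesis of (ii); here it is part of the conclusion. The proof there obtains (i) from Corvino's local deformation theorem \cite{Corvino} and the Aviles-McOwen solution of the Yamabe problem \cite{AM}. It obtains (ii) from the classification of static metrics in \cite{Anderson, ACD}. Later, Huang, Jang and Martin \cite{HJM} and Huang and Jang \cite{HJ} showed in great generality that mass minimizers are static, using Lagrange multipliers and surjectivity of the linearized scalar curvature map. Brendle and Hung \cite{BH1} proved the mass inequality for $3\le n\le 7$ under a topological hypothesis. In \cite{BH2} they proved the corresponding rigidity statement, unconditionally, by a dimension descent through stable weighted minimal hypersurfaces.

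The proof below uses none of these results. Its analytic content is the solution of the linear equation $nu-\Delta u=f$. We begin by solving $\Delta N=nN$, and then test the conjecture on first order variations of $g$. Compactly supported variations show that $N$ is a static potential. The new step is to use also variations which \emph{stretch the torus at infinity}. Stretching does not shorten any closed geodesic, so by the conjecture it cannot lower the mass per unit volume. This says that a certain quadratic form $Q$ on the parallel one-forms of $T$ is nonpositive. A Bochner formula, on the other hand, expresses $Q$ as the integral of a square on those forms which extend to closed forms on $M$. Hence the square vanishes, and each class in $H^1(M;\R)$ yields a Killing field. When $n=3$ one Killing field is enough to integrate the static equations.

Several ingredients have a history. Perturbing a metric and then repairing its scalar curvature conformally goes back to Schoen and Yau \cite{SY}; see \cite{ACG} for the hyperbolic setting. The response of the mass to a change in the periods of the torus is known to physicists as gravitational tension \cite{EEKT}. Our Bochner formula is a version for closed one-forms of the Reilly formula of Li and Xia \cite{LX}. The splitting it produces is akin to those of Galloway, Surya and Woolgar \cite{GSW} and Wylie \cite{Wylie}. In fact \cite{GSW} assumes a pointwise convexity condition at infinity, and $Q\le 0$ is an averaged form of its leading term. The final integration uses a classical argument for functions whose Hessian is pure trace \cite{Tashiro}.

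Section 2 fixes definitions and states three routine lemmas, which are proved in the Appendix. Section 3.1 contains the first variation, Section 3.2 the Bochner formula, and Section 3.3 the integration of the static equations. Theorem \ref{main} is deduced in Section 3.4. Section 4 records what the argument gives when $n>3$.

\section{Background}

\subsection{Asymptotically Poincar\'e-Einstein metrics}

\noindent Throughout, $(M,g)$ is smooth and connected, with compact, totally geodesic, possibly empty boundary. Outside a compact set it has the \emph{normal form}
\begin{equation}\label{normal}
g=x^{-2}\left(dx^2+h_x\right)\quad\text{on } (0,x_0]\times T\ ,
\end{equation}
where $h:=h_0$ is a flat metric on the torus $T=T^{n-1}$. We extend the \emph{special defining function} $x$ to a smooth positive function on $M$, write $y$ for affine coordinates on $T$, and denote $\partial_x$ by a prime. The symbol $\Ord(x^s)$ stands for a quantity whose coordinate components are bounded by a multiple of $x^s$, and remain so after any number of applications of $x\partial_x$ and $\partial_y$. So that the Wang mass is defined, $h_x$ is taken to be a polynomial in $x$ up to an error $\Ord(x^{n+1})$.\footnote{One may instead require, both here and in Conjecture \ref{conj}, that $x^2g$ be smooth up to $x=0$. The proof is unchanged, because the test metrics of Lemma \ref{variation} then have the same property; see the end of the Appendix.} Put
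\[
E:=\ric+(n-1)g\ ,\qquad A(g):=\tr_gE=R_g+n(n-1)\ .
\]
The metric is \emph{APE} if $|E|_g\le Cx^n$.

\begin{lemma}\label{expansion}
The metric \eqref{normal} is APE if and only if
\begin{equation}\label{hx}
h_x=h+\frac{x^{n-1}}{n-1}\,\theta+\frac{x^n}{n}\,\kappa+\Ord(x^{n+1})\ ,\qquad \tr_h\theta=0\ ,
\end{equation}
for some symmetric tensors $\theta$ and $\kappa$ on $T$. In that case $A(g)=\Ord(x^{n+1})$. If $h_x$ depends smoothly on a parameter, the same bound holds for the derivatives of $A(g)$ in that parameter.
\end{lemma}

We write $\nu$ for the outward unit normal of $\{x\ge\epsilon\}$, both along $\partial M$ and along the torus $\{x=\epsilon\}$. On the latter, $\nu=-x\partial_x$, the area element is $(1+o(1))x^{1-n}dV_h$, and the second fundamental form is
\begin{equation}\label{second}
\II=x^{-2}\left(h_x-\tfrac12xh_x'\right)\ .
\end{equation}

\subsection{The Wang mass}

\noindent The \emph{mass aspect} and the \emph{mass} \cite{Wang} are
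\[
\mu:=\tr_h\kappa\ ,\qquad m(g):=\int_T\mu\ .
\]
Integrals, norms and contractions on $T$ refer to $h$ unless we say otherwise. The effect of a conformal change is well known (cf.\ \cite{ACG}).

\begin{lemma}\label{conformal}
If $g$ is APE and $v=v_0x^n+\Ord(x^{n+1})$ with $v_0\in C^\infty(T)$, then $e^vg$ is APE, with the same metric $h$ at infinity and with mass aspect $\mu+(n^2-1)v_0$.
\end{lemma}

\subsection{Static metrics and the lapse}

\noindent The linearization of scalar curvature at $g$ and its formal adjoint are
\[
Lk=\dv\dv k-\Delta\tr k-\langle\ric,k\rangle\ ,\qquad L^*f=\hess f-(\Delta f)g-f\ric\ .
\]
They satisfy
\begin{equation}\label{adjoint}
fLk-\langle L^*f,k\rangle=\dv\big[f(\dv k-d\tr k)-k(\nabla f,\cdot)+(\tr k)\,df\big]
\end{equation}
and, by the Ricci and Bianchi identities,
\begin{equation}\label{bianchi}
\dv L^*f=-\tfrac12f\,dR_g\ .
\end{equation}
The metric is \emph{static Einstein}, with \emph{lapse} $N>0$, if
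\begin{equation}\label{static}
\hess N=N(\ric+ng)\ ,\qquad \Delta N=nN\ .
\end{equation}

We can write down the candidate for $N$ on any APE manifold. Let $P:=n-\Delta$. By \eqref{hx}, near infinity,
\begin{equation}\label{P}
P=-(x\partial_x+1)(x\partial_x-n)-\left(\tfrac12\mu x^n+\Ord(x^{n+1})\right)x\partial_x-x^2\Delta_{h_x}\ .
\end{equation}

\begin{lemma}\label{linear}
Let $g$ be APE, and let $f$ be a smooth function on $M$ with $f=\Ord(x^n)$. Then $Pu=f$ has a smooth solution with $\nu(u)=0$ on $\partial M$ and $u=\Ord(x^{n-1/2})$. If $f=\Ord(x^{n+1})$, then moreover $u=u_0x^n+\Ord(x^{n+1})$ for some $u_0\in C^\infty(T)$. The same holds on the orientation double cover of $M$.
\end{lemma}

By \eqref{P} we have $P(x^{-1}-\frac{\mu}{2n}x^{n-1})=\Ord(x^n)$. Cutting this function off and correcting it by Lemma \ref{linear}, we obtain $N$ with
\begin{equation}\label{lapse}
\Delta N=nN\ ,\qquad \nu(N)=0\text{ on }\partial M\ ,\qquad N=\frac1x-\frac{\mu}{2n}x^{n-1}+\Ord(x^{n-1/2})\ .
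\end{equation}
The strong maximum principle and the Hopf lemma give $N>0$ on all of $M$. Near infinity,
\begin{equation}\label{nuN}
\nu(N)-N=\tfrac12\mu x^{n-1}+\Ord(x^{n-1/2})\ ,\qquad\text{and so}\qquad N^{n-2}\left(|\nabla N|^2-N^2\right)\to\mu\ .
\end{equation}
If $v=v_0x^n+\Ord(x^{n+1})$ and $\nu(v)=0$ on $\partial M$, Green's formula gives
\begin{equation}\label{green}
\int_MN\,Pv=\lim_{\epsilon\to0}\int_{x=\epsilon}\big(v\,\nu(N)-N\nu(v)\big)=(n+1)\int_Tv_0\ .
\end{equation}

\subsection{Horowitz-Myers geons}

\noindent For $c>0$ let $r(\rho):=c\cosh^{2/n}(n\rho/2)$, and let a dot denote $d/d\rho$. Then
\begin{equation}\label{ode}
\ddot r=r+\tfrac{n-2}{2}\,c^nr^{1-n}\ ,\qquad r(0)=c\ ,\qquad \dot r(0)=0\ .
\end{equation}
With polar coordinates $(\rho,\psi)$ on $\R^2$ and $\phi\in\R^{n-2}$, the metric
\begin{equation}\label{geon}
g_c=d\rho^2+\Big(\frac{2\dot r}{nc}\Big)^2d\psi^2+r^2|d\phi|^2
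\end{equation}
is smooth and complete on $\R^2\times\R^{n-2}$. A \emph{geon} is the quotient of $g_c$ by a group of screw motions $(\psi,\phi)\mapsto(\psi+\beta,\phi+b)$ which is mapped isomorphically, by taking $b$, onto a lattice in $\R^{n-2}$.

Put $\xi=2\psi/(nc)$ and $x=4^{1/n}e^{-\rho}/c$. Then $g_c$ has the form \eqref{normal}, \eqref{hx} with $h=d\xi^2+|d\phi|^2$, $\theta=0$ and $\kappa=c^n(|d\phi|^2-(n-1)d\xi^2)$, so that $\mu=-c^n$. The $\xi$-circles are simple closed geodesics of $(T,h)$ of length $4\pi/(nc)$. Conversely, each simple closed geodesic of a flat torus determines a geon in this way. Therefore
\begin{equation}\label{m0}
\frac{m_0(h)}{\vol(T,h)}=-\Big(\frac{4\pi}{n\,\ell(h)}\Big)^n\ ,
\end{equation}
where $\ell(h)$ is the length of a shortest closed geodesic. When $n=3$ the geon of least mass is unique up to isometry. Indeed, two independent shortest vectors of a plane lattice form a basis, so the reflection which exchanges them preserves the lattice.

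\section{Variation of the metric and of the torus at infinity}

\noindent In this section $n\ge3$ is arbitrary, Conjecture \ref{conj} is assumed, $(M,g)$ satisfies its hypotheses with $m(g)=m_0(h)$, and $N$ is the function \eqref{lapse}.

\subsection{The first variation}

\noindent There is no need to keep the scalar curvature constant along a variation. It is enough to increase it strictly to first order, and that is a linear problem.

\begin{lemma}\label{variation}
Let $a$ be a parallel one-form on $(T,h)$, and suppose that $a=0$ or $\theta=0$. Let $k$ be a smooth symmetric tensor on $M$ which vanishes near $\partial M$ and equals $x^{-2}a\otimes a$ near infinity. Then
\begin{equation}\label{first}
\int_MN\,Lk\le-\int_T\kappa(a,a)\ .
\end{equation}
\end{lemma}

\begin{proof}
For small $t\ge0$ the metric $\gamma_t:=g+tk$ is in normal form, with $h_x$ replaced by $h_x+t\,a\otimes a$. By Lemma \ref{expansion} it is APE, with the flat metric $h^t:=h+t\,a\otimes a$ at infinity and with the same tensor $\kappa$. The same lemma gives $Lk=\Ord(x^{n+1})$ and
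\[
A(\gamma_t)=A(g)+t\,Lk+\Ord(t^2x^{n+1})\ .
\]
Fix $\delta>0$. By Lemma \ref{linear} there is a function $v=v_0x^n+\Ord(x^{n+1})$ with
\[
(n-1)Pv=\delta x^{n+1}-Lk\ ,\qquad \nu(v)=0\text{ on }\partial M\ .
\]
Let $g_t:=e^{tv}\gamma_t$. This metric is APE by Lemma \ref{conformal}, and its boundary is totally geodesic because $\nu(v)=0$. From \eqref{P} we see that $\Delta_{\gamma_t}v=\Delta v+\Ord(tx^{n+1})$. Hence the conformal transformation law for scalar curvature gives
\[
\begin{split}
e^{tv}A(g_t)&=A(\gamma_t)+n(n-1)(e^{tv}-1)-(n-1)t\Delta_{\gamma_t}v-\tfrac14(n-1)(n-2)t^2|dv|^2_{\gamma_t}\\
&=A(g)+t\delta x^{n+1}+\Ord(t^2x^{n+1})\ ,
\end{split}
\]
which is nonnegative on $M$ for small $t\ge0$. So Conjecture \ref{conj} applies to $g_t$. Since $h^t\ge h$ we have $\ell(h^t)\ge\ell(h)$, and \eqref{m0} yields
\begin{equation}\label{density}
\frac{m(g_t)}{\vol(T,h^t)}\ge\frac{m_0(h^t)}{\vol(T,h^t)}\ge\frac{m_0(h)}{\vol(T,h)}=\frac{m(g)}{\vol(T,h)}\ .
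\end{equation}
The volume elements of $h^t$ and $h$ differ by a constant factor. By Lemma \ref{conformal}, the left side of \eqref{density} is therefore the mean value over $(T,h)$ of $\tr_{h^t}\kappa+(n^2-1)tv_0$. Differentiating at $t=0$ and using \eqref{green}, we find
\[
0\le-\int_T\kappa(a,a)+(n^2-1)\int_Tv_0=-\int_T\kappa(a,a)+\int_MN\left(\delta x^{n+1}-Lk\right)\ .
\]
The function $Nx^{n+1}$ is integrable, so we may let $\delta\to0$.
\end{proof}

\begin{proposition}\label{sign}
The pair $(g,N)$ satisfies \eqref{static}, and $A(g)=0$ and $\theta=0$. Moreover, for every parallel one-form $a$ on $(T,h)$,
\[
Q(a):=\int_T\left(\kappa(a,a)+\mu|a|^2\right)\le0\ .
\]
\end{proposition}

\begin{proof}
Take $a=0$ in Lemma \ref{variation}. By \eqref{adjoint}, $\int_M\langle L^*N,k\rangle\le0$ for every $k$ with compact support in the interior of $M$. Hence $L^*N=0$. Since $\Delta N=nN$, this is \eqref{static}, and its trace gives $A(g)=0$.

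Now \eqref{static} reads $\hess N-Ng=NE$. The components of the right side are $\Ord(x^{n-3})$ by the APE condition. The part of $\hess N$ tangent to the level tori of $x$ is $\nu(N)\,\II+\hess_{h_x}N$. So by \eqref{second} and \eqref{lapse} the tangential part of the left side is $-\frac12x^{n-4}\theta+\Ord(x^{n-3})$. Thus $\theta=0$, and we may use Lemma \ref{variation} with any $a$.

We evaluate the left side of \eqref{first} by \eqref{adjoint}. Near infinity $k(\nu,\cdot)=0$, so $(\dv k)(\nu)=-\langle k,\II\rangle$. Up to errors $\Ord(x^{n+1})$,
\[
\tr k=|a|^2-\tfrac1nx^n\kappa(a,a)\ ,\qquad \nu(\tr k)=x^n\kappa(a,a)\ ,\qquad \langle k,\II\rangle=\tr k-\tfrac12x^n\kappa(a,a)\ .
\]
By \eqref{nuN}, the flux density in \eqref{adjoint} is
\[
-N\langle k,\II\rangle-N\nu(\tr k)+(\tr k)\,\nu(N)=\tfrac12x^{n-1}\left(\mu|a|^2-\kappa(a,a)\right)+\Ord(x^{n-1/2})\ .
\]
So \eqref{first} becomes $\frac12\int_T(\mu|a|^2-\kappa(a,a))\le-\int_T\kappa(a,a)$, which is $Q(a)\le0$.
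\end{proof}

\subsection{A Bochner formula}

\noindent Let $\hat M$ be $M$ if $M$ is orientable, and its orientation double cover otherwise. In the second case $\hat M$ has two ends, each a copy of the end of $M$. We lift $g$, $N$ and $x$ to $\hat M$, and identify one-forms with vector fields. To a closed one-form $\alpha$ we associate
\[
K:=N^2\alpha\ ,\qquad B_\alpha:=N\nabla\alpha+dN\otimes\alpha+\alpha\otimes dN\ .
\]
The tensor $B_\alpha$ is symmetric, and the symmetric part of $\nabla K$ is $NB_\alpha$. If $\alpha=d(w/N)$ locally, then
\begin{equation}\label{B}
B_\alpha=\hess w-\frac wN\hess N\ ,\qquad \tr B_\alpha=-Pw\ ,\qquad B_\alpha-(\tr B_\alpha)g=L^*w\ ,
\end{equation}
where the last two identities use \eqref{static}.

\begin{lemma}\label{bochner}
Every class in $H^1(\hat M;\R)$ contains a form $\alpha$ with $B_\alpha=0$ and $K(N)=0$.
\end{lemma}

\begin{proof}
Choose a representative $\alpha_0$ with $\alpha_0(\nu)=0$ on $\partial\hat M$ which, on the $j$th end, is a parallel one-form $a_j$ of $(T,h)$. Since $\theta=0$, we have $\tr B_{\alpha_0}=N\dv\alpha_0+2\langle\alpha_0,dN\rangle=\Ord(x^{n+1})$. Solve $Pw=\tr B_{\alpha_0}$ by Lemma \ref{linear}, and put $\alpha:=\alpha_0+d(w/N)$ and $B:=B_\alpha$. Then $w/N=\Ord(x^{n+1})$, $\alpha(\nu)=0$ on $\partial\hat M$, and $\tr B=0$. By \eqref{B}, $B$ lies locally in the image of $L^*$. Since $R_g$ is constant, \eqref{bianchi} gives $\dv B=0$. Therefore
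\begin{equation}\label{identity}
\dv\big(B(K,\cdot)\big)=\langle B,\nabla K\rangle=N|B|^2\ .
\end{equation}

On $\partial\hat M$ the field $K$ is tangential and $\nu(N)=0$. Since $\partial\hat M$ is totally geodesic, $B(K,\nu)=N(\nabla_K\alpha)(\nu)=0$ there. Near infinity we use the identity
\[
B(K,\nu)=\tfrac12N\,\nu\big(N^2|\alpha|^2\big)+K(N)\,\alpha(\nu)\ ,
\]
which follows directly from the definition of $B$. By \eqref{hx} and \eqref{lapse}, $K(N)=\Ord(x^{n-2})$, $\alpha(\nu)=\Ord(x^{n+1})$, and on the $j$th end
\[
N^2|\alpha|^2=|a_j|^2-\frac{x^n}{n}\left(\kappa(a_j,a_j)+\mu|a_j|^2\right)+\Ord(x^{n+1/2})\ .
\]
Hence $B(K,\nu)=\frac12x^{n-1}(\kappa(a_j,a_j)+\mu|a_j|^2)+\Ord(x^{n-1/2})$. Integrating \eqref{identity} and applying Proposition \ref{sign}, we obtain
\[
\int_{\hat M}N|B|^2=\frac12\sum_jQ(a_j)\le0\ .
\]
So $B=0$, and $K$ is a Killing field tangent to $\partial\hat M$. It follows that $K(N)$, like $N$, is annihilated by $P$ and satisfies the Neumann condition. It tends to zero at infinity, so it vanishes by the maximum principle.
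\end{proof}

\subsection{Integration of the static equations}

\begin{lemma}\label{integration}
If the first Betti number satisfies $b_1(\hat M)\ge n-2$, then $(M,g)$ is a geon of least mass with conformal infinity $(T,h)$.
\end{lemma}

\begin{proof}
Lemma \ref{bochner} provides linearly independent closed forms $\alpha_1,\dots,\alpha_{n-2}$. In terms of $e_i:=N\alpha_i$, its conclusions read
\begin{equation}\label{frame}
\nabla_Ye_i=-\alpha_i(Y)\nabla N\ ,\qquad \langle e_i,\nabla N\rangle=0
\end{equation}
for all vectors $Y$. Thus the products $\langle e_i,e_j\rangle$ are constant, and after a constant change of basis the $e_i$ are orthonormal. Their orthogonal complement $D=\bigcap_i\ker\alpha_i$ is a field of $2$-planes containing $\nabla N$. It is integrable, and its leaves are totally geodesic by \eqref{frame}.

\emph{The Hessian of $N$.} Put $W:=|\nabla N|^2$. Differentiating the second equation in \eqref{frame} gives $\hess N(e_i,Y)=W\alpha_i(Y)$. Differentiating the first, and using $d\alpha_i=0$, gives $R(X,e_i)e_i=-N^{-1}\nabla_X\nabla N$ for $X\in D$. For a unit vector $X\in D$ we therefore have
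\[
\ric(X,X)=\sec(D)-(n-2)N^{-1}\hess N(X,X)\ ,
\]
and \eqref{static} becomes $(n-1)\hess N(X,X)=N(\sec(D)+n)$. Thus $\hess N=\lambda g$ on $D$ for some function $\lambda$. The equation $\Delta N=nN$ gives $2\lambda=nN-(n-2)W/N$. Also $dW=2\hess N(\nabla N,\cdot)=2\lambda\,dN$. Together these say that $N^{n-2}W-N^n$ is constant. Let $p$ be a point where $N$ attains its minimum $c>0$. Then $W(p)=0$, by the Neumann condition if $p\in\partial\hat M$. Hence
\begin{equation}\label{lambda}
N^{n-2}(W-N^2)=-c^n\ ,\qquad \lambda=N+\tfrac{n-2}{2}\,c^nN^{1-n}>0\ .
\end{equation}

\emph{There is no boundary.} At a maximum point of $N$ on the totally geodesic hypersurface $\partial\hat M$, we would have $\hess N\le0$ on $T\partial\hat M$. But $T\partial\hat M$ meets $D$ in at least a line, and $\lambda>0$.

\emph{The metric.} The leaf $\Sigma$ of $D$ through $p$ is a complete surface on which $\hess N=\lambda g$. Along each unit speed geodesic of $\Sigma$ issuing from $p$, the function $N$ solves the initial value problem \eqref{ode}, so $N=r(\rho)$. Since $r$ is strictly increasing, all these geodesics minimize for all time. Therefore $\Sigma$ has global polar coordinates, in which its metric is $d\rho^2+J^2d\psi^2$. The angular part of $\hess N=\lambda g$ is $\dot r\,\partial_\rho J=\ddot rJ$. As $J/\rho\to1$ at $p$, this gives $J=\dot r/\ddot r(0)=2\dot r/(nc)$.

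The Killing fields $K_i=Ne_i$ are complete and preserve $N$. They also preserve each $\alpha_j$, since $\alpha_j$ is closed and $\alpha_j(K_i)=\delta_{ij}$. Hence they commute and preserve $D$. Let $\Phi(q,\phi)$ be the image of $q\in\Sigma$ under the time-one flow of $\sum_i\phi_iK_i$. Then $\Phi^*g$ is the metric $g_c$ of \eqref{geon}, and $N\circ\Phi=r$. Since $g_c$ is complete, $\Phi:\R^2\times\R^{n-2}\to\hat M$ is a covering map.

The deck transformations are isometries which preserve $r$, the fields $\partial/\partial\phi_i$, and the orientation. So they are screw motions. They act freely and discretely on the axis $\{\rho=0\}$, with compact quotient $\{N=c\}$. Thus $\hat M$ is a geon. In particular it has only one end, and so $\hat M=M$.

Finally, as $s\to\infty$ the level sets $\{N=s\}$, with the metrics $s^{-2}g$, converge both to $(T,h)$ and to the conformal infinity of this geon. These tori are therefore isometric. By \eqref{nuN} and \eqref{lambda} we have $\mu=-c^n$, so the mass of the geon is $m(g)=m_0(h)$.
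\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Part (i) is contained in Proposition \ref{sign} and \eqref{lapse}. For (ii), recall the consequence of Poincar\'e duality that a compact orientable $3$-manifold $Z$ satisfies $b_1(Z)\ge\frac12b_1(\partial Z)$ \cite[Lemma 3.5]{Hatcher}. Take $Z=\{x\ge\epsilon\}\subset\hat M$. Its boundary contains a $2$-torus, so $b_1(\hat M)\ge1=n-2$. By Lemma \ref{integration}, $(M,g)$ is a geon of least mass, and we saw in Section 2.4 that this geon is unique.
\end{proof}

\section{Conclusions}

\noindent The assumption $n=3$ served only to supply a cohomology class and to single out one geon of least mass. Since $b_1(\hat M)\ge b_1(M)$, Lemma \ref{integration} also proves the following.

\begin{theorem}\label{higher}
Under the hypotheses of Theorem \ref{main}, in any dimension $n\ge3$, if $b_1(M)\ge n-2$ then $(M,g)$ is a geon of least mass with conformal infinity $(T,h)$.
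\end{theorem}

The conjecture itself was used only in \eqref{density}, for metrics on the same manifold $M$. All that mattered was that its lower bound for the mass per unit volume does not decrease when $h$ is stretched. The bound proved by Brendle and Hung \cite{BH1} has this property too. Their theorem applies when $3\le n\le7$, $M$ is orientable and without boundary, $\theta=0$, and $T=S^1\times T^{n-2}$ with the projection to $T^{n-2}$ extending over $M$. It states that $R_g\ge-n(n-1)$ implies $m(g)\ge-(4\pi/n\sigma)^n\vol(T,h)$, where $\sigma$ is the least length of a loop in $T$ which winds nontrivially around $S^1$. Here $b_1(M)\ge n-2$, so Section 3, with $\sigma$ in place of $\ell$, shows that equality holds only for a geon. This deduces the rigidity theorem of \cite{BH2} from the inequality of \cite{BH1}, although only for the asymptotics of Section 2.1, which are more restrictive than those of \cite{BH2}.

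When $n>3$ and $b_1(\hat M)<n-2$, the argument shows that a minimizer is static with positive lapse and has $Q\le0$. It does not decide whether such a minimizer exists.

\appendix
\section{Proofs of the lemmas of Section 2}

\begin{proof}[Proof of Lemma \ref{expansion}]
With $h'=h_x'$, and with traces and norms taken using $h_x$, the normal, mixed and tangential parts of $E$ for the metric \eqref{normal} are
\[
\begin{split}
2E_{xx}&=x^{-1}\tr h'-\tr h''+\tfrac12|h'|^2\ ,\qquad\qquad 2E_{xy}=\dv h'-d\tr h'\ ,\\
2E_{yy}&=x^{-1}\big((n-2)h'+(\tr h')h_x\big)-h''+h'h_x^{-1}h'-\tfrac12(\tr h')h'+2\ric_{h_x}\ .
\end{split}
\]
The APE condition says that these are $\Ord(x^{n-2})$. Suppose that $h_x=h+x^jq+\Ord(x^{j+1})$ with $1\le j\le n-1$. The coefficient of $x^{j-2}$ in $2E_{yy}$ is $j\big((n-1-j)q+(\tr_hq)h\big)$. Its vanishing forces $\tr_hq=0$, and then $q=0$ unless $j=n-1$. This gives \eqref{hx}.

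Conversely, \eqref{hx} gives $\tr h'=\mu x^{n-1}+\Ord(x^n)$ and $\tr h''=(n-1)\mu x^{n-2}+\Ord(x^{n-1})$. Also $|h'|^2$ and $\ric_{h_x}$ are $\Ord(x^{n-1})$, because $n\ge3$. So all three parts of $E$ are $\Ord(x^{n-2})$. In the trace
\[
A(g)=(n-1)x\tr h'-x^2\left(\tr h''-\tfrac34|h'|^2+\tfrac14(\tr h')^2-R_{h_x}\right)
\]
the terms of order $x^n$ cancel, leaving $\Ord(x^{n+1})$. These estimates may be differentiated with respect to a parameter.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conformal}]
The special defining function of $e^vg$ is $\hat x=xe^\omega$, where $\omega$ vanishes at $x=0$ and solves the noncharacteristic equation $(1+x\omega')^2+x^2|d_y\omega|^2_{h_x}=e^v$. Hence $\omega=\frac1{2n}v_0x^n+\Ord(x^{n+1})$. Along the gradient lines of $\hat x$, the coordinates $y$ change by $\Ord(x^{n+2})$. So the new normal form has
\[
\hat h_{\hat x}=e^{v+2\omega}h_x+\Ord(x^{n+1})=h_{\hat x}+\tfrac{n+1}{n}\,v_0\hat x^nh+\Ord(\hat x^{n+1})\ .
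\]
Thus $\theta$ is unchanged and $\kappa$ becomes $\kappa+(n+1)v_0h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $f=\Ord(x^s)$. Put $b=x^{n-1/2}$ if $s=n$, and $b=x^n-x^{n+1}$ if $s=n+1$. By \eqref{P}, in both cases $b>0$ and $Pb\ge x^s$ for $x\le x_1$, say. Solve $Pu=f$ on $\{x\ge\epsilon\}$ with $u=0$ at $x=\epsilon$ and $\nu(u)=0$ on $\partial M$. The maximum principle gives first $|u|\le\frac1n\sup|f|$, and then $|u|\le Cb$ for $\epsilon\le x\le x_1$, with $C$ independent of $\epsilon$. A subsequence converges as $\epsilon\to0$ to a solution on $M$. By Schauder estimates on unit balls, all its derivatives with respect to $x\partial_x$ and $x\partial_y$ are bounded by multiples of $b$.

In particular $\partial_yu\to0$ at infinity. The commutator $[P,\partial_y]$ is an operator of second order in $x\partial_x$ and $x\partial_y$ with coefficients $\Ord(x^{n-1})$. Hence $|P\partial_yu|\le Cx^s$, and the same barrier gives $|\partial_yu|\le Cb$. Repeating the Schauder estimates and inducting on the number of $y$-derivatives, we get $u=\Ord(x^{n-1/2})$ if $s=n$ and $u=\Ord(x^n)$ if $s=n+1$.

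In the second case \eqref{P} now gives $(x\partial_x+1)(x\partial_x-n)u=\Ord(x^{n+1})$. One integration from $x=0$ yields $(x\partial_x-n)u=\Ord(x^{n+1})$, that is, $(x^{-n}u)'=\Ord(1)$. A second yields $u=u_0x^n+\Ord(x^{n+1})$. If $h_x$ and $f$ are smooth up to $x=0$, this last step can be repeated at every higher order, and then $u$ is smooth up to $x=0$ as well. The number of ends played no role in the argument.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderson} MT Anderson, \emph{Boundary regularity, uniqueness and non-uniqueness for AH Einstein metrics on $4$-manifolds}, Adv Math 179 (2003) 205--249.
\bibitem{ACD} MT Anderson, PT Chru\'sciel, and E Delay, \emph{Non-trivial, static, geodesically complete, vacuum space-times with a negative cosmological constant}, JHEP 10 (2002) 063.
\bibitem{ACG} L Andersson, M Cai, and GJ Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann Henri Poincar\'e 9 (2008) 1--33.
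\bibitem{AM} P Aviles and RC McOwen, \emph{Conformal deformation to constant negative scalar curvature on noncompact Riemannian manifolds}, J Differential Geometry 27 (1988) 225--239.
\bibitem{BH1} S Brendle and P-K Hung, \emph{Systolic inequalities and the Horowitz-Myers conjecture}, arXiv:2406.04283.
\bibitem{BH2} S Brendle and P-K Hung, \emph{The rigidity statement in the Horowitz-Myers conjecture}, arXiv:2504.16812.
\bibitem{Corvino} J Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Commun Math Phys 214 (2000) 137--189.
\bibitem{EEKT} BM El-Menoufi, B Ett, D Kastor, and J Traschen, \emph{Gravitational tension and thermodynamics of planar AdS spacetimes}, arXiv:1302.6980.
\bibitem{GSW} GJ Galloway, S Surya, and E Woolgar, \emph{On the geometry and mass of static, asymptotically AdS spacetimes, and the uniqueness of the AdS soliton}, Commun Math Phys 241 (2003) 1--25.
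\bibitem{Hatcher} A Hatcher, \emph{Notes on basic $3$-manifold topology}, Cornell University.
\bibitem{HM} GT Horowitz and RC Myers, \emph{The AdS/CFT correspondence and a new positive energy conjecture for general relativity}, Phys Rev D59 (1999) 026005.
\bibitem{HJ} L-H Huang and HC Jang, \emph{Scalar curvature deformation and mass rigidity for ALH manifolds with boundary}, Trans Amer Math Soc 375 (2022); arXiv:2108.12887.
\bibitem{HJM} L-H Huang, HC Jang, and D Martin, \emph{Mass rigidity for hyperbolic manifolds}, Commun Math Phys 376 (2020); arXiv:1904.12010.
\bibitem{LX} J Li and C Xia, \emph{An integral formula and its applications on sub-static manifolds}, J Differential Geometry 113 (2019); arXiv:1603.02201.
\bibitem{SY} R Schoen and S-T Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Commun Math Phys 65 (1979) 45--76.
\bibitem{Tashiro} Y Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans Amer Math Soc 117 (1965) 251--275.
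\bibitem{Wang} X Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J Differential Geometry 57 (2001) 273--299.
\bibitem{Woolgar} E Woolgar, \emph{The rigid Horowitz-Myers conjecture}, JHEP 03 (2017) 104; arXiv:1602.06197.
\bibitem{Wylie} W Wylie, \emph{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans Amer Math Soc 369 (2017); arXiv:1506.03800.
\end{thebibliography}

\end{document}
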